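\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\hg}{\widehat\g}
\newcommand{\hh}{\widehat\h}
\newcommand{\hc}{\widehat\fc}
\newcommand{\hr}{\widehat\rho}
\newcommand{\hQ}{\widehat Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
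\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\title[Affine vertex superalgebras at admissible levels]{Representations of affine vertex superalgebras at admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine vertex superalgebras, admissible levels, odd reflections.}
\subjclass[2020]{Primary 17B69, 17B67}

\begin{document}

\begin{abstract}
We determine the simple highest weight modules of simple affine vertex superalgebras at principal admissible levels, and we prove rationality in the category $\OO$ at the boundary levels.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a simple Lie algebra or a basic Lie superalgebra over $\C$. Every highest weight module of level $k$ over the affinization $\hg$ is a module over the universal affine vertex superalgebra $V^k(\g)$, but few of them descend to its simple quotient $V_k(\g)$. For a Lie algebra and $k\in\N$, those which descend are the integrable ones \cite{FZ92}. For the fractional admissible levels of Kac and Wakimoto \cite{KW88,KW89}, the answer was found for $\sll_2$ and conjectured in general by Adamovi\'c and Milas \cite{AM95}. Their conjecture is now a theorem of Arakawa \cite{Ar16}.

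Less is known for superalgebras. Gorelik and Serganova settled the integrable levels in \cite{GS18}. In \cite{GS22} they introduced snowflake modules and extended Arakawa's theorem to $\osp(1|2n)$; for $\osp(1|2)$ see also \cite{Wo20}. Once $\g$ has isotropic roots, the simple modules may come in continuous families. Admissible modules for $\sll(2|1)$ appear in \cite{BT97}, and Li and Wang \cite{LW} studied $V_k(\sll(2|1))$ with the expectation that it is rational in the category $\OO$ at the boundary levels. To our knowledge, no classification at fractional admissible levels has been available for general $\g$.

\vspace{3mm}

In this paper we give such a classification at all principal admissible levels. Let $\fa$ be the simple ideal of $\g_{\bar0}$ on whose roots the normalized form is positive. We show that the maximal ideal of $V^k(\g)$ is generated by that of $V^k(\fa)$. We then describe the simple highest weight $V_k(\g)$-modules by an integrality condition and $\operatorname{rank}\fa+1$ inequalities, each computed by finitely many odd reflections. At a boundary level with denominator $u$ there are exactly $u^{\operatorname{rank}\g}$ of them, and all $V_k(\g)$-modules in $\OO$ are completely reducible.

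\vspace{3mm}

The method comes from the work of Cheng, Shu and Wang on exceptional supergroups \cite{CSW19}. Following an observation in \cite{Se11}, they decide whether a simple module is rational over the even subgroup one root at a time: odd reflections make the root (or its half) simple, and the new highest weight is tested for dominance. We replace rationality by the property of being a $V_k(\fa)$-module. The roots to be tested are now the simple roots of an integral root system, and odd reflections alone do not make them simple. The principle takes the following form:

{\em Each simple integral root of $\widehat\fa$, or its half, becomes simple for $\hg$ after crossing finitely many isotropic walls and non-integral even walls. These crossings do not alter the shifted weights of the $\widehat\fa$-singular vectors.}

The even walls are crossed with twisting functors \cite{Ark04,CM16}. The idea of combining functors of this kind with odd reflections is due to Gorelik and Serganova, and Proposition~\ref{prop:test} is close to their treatment of snowflake modules \cite{GS22}. By itself the test gives only necessary conditions for a module to descend to $V_k(\g)$. We prove sufficiency by applying the test to a hypothetical singular vector. It bounds the weight of that vector so sharply that the Casimir equation has no solution.

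\vspace{3mm}

Section~\ref{sec:general} fixes the notation and recalls the theorems of Kac--Kazhdan and Arakawa. Section~\ref{sec:odd} develops the dominance test.

In Section~\ref{sec:adm} we determine the maximal ideal in Theorem~\ref{thm:ideal} and classify the simple modules in Theorem~\ref{thm:main}.

In Section~\ref{sec:bdry} we solve the inequalities at the boundary levels; the outcome is Theorem~\ref{thm:bdry}.

We do not treat type $A(n,n)$, nor $D(2|1;\zeta)$ with $\zeta\notin\mathbb Q$, nor levels whose denominator has a common factor with the integer $r$ of \S\ref{sec:roots}. The last restriction is empty for $\sll(m|n)$, and for $\osp(2m|2n)$ with $m>n$ and $m\ge3$.

\section{Affine vertex superalgebras}\label{sec:general}

\subsection{Weights and roots}\label{sec:roots}

Modules are $\Z_2$-graded, and parity shifts are ignored. We write $\N=\{0,1,2,\dots\}$. The Lie superalgebra $\g$ and the simple ideal $\fa$ of $\g_{\bar0}$ are taken from the following table, where $n\geq1$ and $s,t$ are coprime positive integers.
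\[
\begin{array}{l|c|c|c|c}
\g&\fa&h^\vee&h^\vee_\fa&r\\ \hline
\sll(m|n),\ m>n&\sll_m&m-n&m&1\\
\osp(M|2n),\ M\ge 2n+2,\ M\ge5&\mathfrak{so}_M&M-2n-2&M-2&1\text{ or }2\\
\osp(M|2n),\ 1\le M\le 2n+1&\mathfrak{sp}_{2n}&n+1-M/2&n+1&2\text{ or }4\\
D(2|1;s/t)&\sll_2&0&2&s+t\\
G(3)&G_2&2&4&3\\
F(3|1)&\mathfrak{so}_7&3&5&2
\end{array}
\]
In the orthosymplectic rows $r$ takes the first value for even $M$ and the second for odd $M$. We regard $\osp(2|2)$ as $\sll(2|1)$ and $\osp(4|2)$ as $D(2|1;1)$. In $D(2|1;s/t)$, $\fa$ is the ideal whose roots have norm of opposite sign to those of the other two.

Let $\h$ be a Cartan subalgebra, $\Phi\supset\Phi_\fa$ the root systems of $\g$ and $\fa$, and $Q=\Z\Phi$. The invariant form is normalized so that the long roots of $\fa$ have norm $2$. We identify $\h_\R=\operatorname{Hom}(Q,\R)$ with $\R\otimes Q$. For a positive system with Weyl vector $\rho$ and highest root $\vartheta$, we have
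\begin{equation}\label{eq:h}
h^\vee=(\rho,\vartheta)+\tfrac12(\vartheta,\vartheta).
\end{equation}
The dual Coxeter number of $\fa$ is $h_\fa^\vee$; note that $h^\vee<h^\vee_\fa$. The role of $r$ is that
\[
(\ga,\ga')\in\tfrac1r\Z,\qquad \tfrac12(\ga,\ga)\in\tfrac1r\Z\qquad(\ga,\ga'\in\Phi).
\]
Consequently $(\rho,\ga)$ and $h^\vee$ lie in $\frac1r\Z$. A positive system is called \emph{adapted} if its highest root is a long root $\theta$ of $\fa$.

\begin{lem}\label{lem:roots}
\begin{enumerate}
\item The form is positive definite on $\R\Phi_\fa$ and negative definite on its orthogonal complement in $\h_\R$.
\item The orthogonal projection of any root to $\R\Phi_\fa$ lies in the convex hull of the long roots of $\fa$.
\item Every positive system of $\g_{\bar0}$ extends to an adapted one. For an adapted system, $(\theta,\ga)\ge0$ for all positive roots $\ga$.
\item There is a positive system whose Weyl vector satisfies $(\rho,\ga)\le h^\vee$ for all $\ga\in\Phi$.
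\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are read off from the root systems. The projections in (2) are weights of the adjoint or the natural $\fa$-module, of the spin module for $F(3|1)$, or of the $7$-dimensional module for $G(3)$.

In the classical types a positive system is given by an ordering of the usual coordinates $\ep_i,\de_j$. In the exceptional types we use the simple systems $\Pi^i$ listed in \cite{CSW19}.

For (3), take an ordering which begins with $\ep_1$ and ends with $\ep_m$ if $\fa=\sll_m$, one which begins with $\ep_1,\ep_2$ if $\fa=\mathfrak{so}_M$, and one which begins with $\de_1$ if $\fa=\mathfrak{sp}_{2n}$. Take $\Pi^0$ for $D(2|1;s/t)$, and $\Pi^2$ for $G(3)$ and $F(3|1)$. Now conjugate by the Weyl group. If $(\theta,\ga)<0$ for a positive $\ga$, then $\theta+\ga$ would be a root.

For (4), by \eqref{eq:h} it suffices that the simple roots and the highest root have nonnegative norms. In the classical types take $\ep_1,\de_1,\ep_2,\de_2,\dots$, alternating until one kind is exhausted. Take $\Pi^1$ for $D(2|1;s/t)$, and $\Pi^2$ for $G(3)$ and $F(3|1)$.
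\end{proof}

\subsection{Admissible levels}

Let $\hg=\g[t^{\pm1}]\oplus\C K\oplus\C d$, with Cartan subalgebra $\hh$, null root $\de$ and basic weight $\La_0$. The real roots are $\ga+n\de$ with $\ga\in\Phi$ and $n\in\Z$. Put $\hQ=Q\oplus\Z\de$. A positive system of $\g$ determines the standard positive system of $\hg$, the Weyl vector $\hr=\rho+h^\vee\La_0$, and the Verma and simple modules $M(\la)$ and $L(\la)$.

Let $k\in\mathbb Q$ have denominator $u\ge1$, and put
\[
\ka=k+h^\vee,\qquad k_0=u\ka-h^\vee .
\]
We call $k$ \emph{principal admissible} if $\gcd(u,r)=1$, $\ka>0$ and $k_0\ge0$. It is a \emph{boundary level} if moreover $k_0=0$. From now on $k$ is principal admissible, and highest weights have level $k$. The table shows that $k_0=uk+(u-1)h^\vee$ is an integer.

For an even real root $\al$, write $\pair\la\al=2(\la,\al)/(\al,\al)$, and call $\al$ \emph{integral} for $\la$ if this is an integer. Let $A$ be the ring of rational numbers with denominator prime to $u$. It contains $1/r$, and $nk\in A$ holds exactly when $u\mid n$. For $z\in Q^*=\operatorname{Hom}(Q,\Z)$, set
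\[
R(\la)=\{\be\text{ real}\mid(\la,\be)\in A\},\qquad
R_z=\{\ga+n\de\mid\ga\in\Phi,\ n+\ga(z)\in u\Z\}.
\]
The set $R(\la)$ and the set of integral even roots depend only on $\la+\hQ$, and the first contains the second. Replacing $\la$ by $\la+\hr$ does not change $R(\la)$. Clearly $R(k\La_0)=R_0$.

The next result follows from the Shapovalov determinant formula and the Jantzen filtration; imaginary roots do not contribute because $\ka\ne0$.

\begin{prop}\cite{KK79,Go04,GK07}\label{prop:KK}
If $L(\mu)$ is a subquotient of $M(\la)$, there are weights $\la=\la_0,\dots,\la_l=\mu$, positive real roots $\be_j$ and integers $m_j\geq1$ such that
\[
\la_j=\la_{j-1}-m_j\be_j,\qquad 2(\la_{j-1}+\hr,\be_j)=m_j(\be_j,\be_j).
\]
\end{prop}

In particular all $\be_j$ lie in $R(\la)$, and $\la+\hr$ and $\mu+\hr$ have the same norm.

\subsection{Restriction to an even ideal}

Let $\fc$ be any simple ideal of $\g_{\bar0}$, with highest root $\theta_\fc$, affinization $\hc\subset\hg$ and affine Weyl vector $\hr_\fc$. Its currents generate $V^{k_\fc}(\fc)\subset V^k(\g)$, where $k_\fc=2k/(\theta_\fc,\theta_\fc)$. Let $\Phi_\fc(\la)$ be the set of real roots of $\hc$ which are integral for $\la$. We call $\la$ \emph{$\fc$-principal} if, for some coweight $z$ of $\fc$,
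\[
\Phi_\fc(\la)=\{\ga+n\de\mid \ga\text{ a root of }\fc,\ n+\ga(z)\in u\Z\}.
\]
In that case $\Phi_\fc(\la)$ has $\operatorname{rank}\fc+1$ simple roots. We call $\la$ \emph{$\fc$-regular} if $\pair{\la+\hr_\fc}\al>0$ for all positive $\al\in\Phi_\fc(\la)$.

Say that $k$ is \emph{$\fc$-admissible} if $k\La_0$ is $\fc$-regular and is $\fc$-principal with $z=0$. This means that $k_\fc$ is a principal admissible number for $\fc$ with denominator $u$. The level $k$ is $\fa$-admissible, since the lacing number of $\fa$ divides $r$ and
\[
\pair{k\La_0+\hr_\fa}{(u\de-\theta_\fa)}=k_0+(u-1)(h_\fa^\vee-h^\vee)+1>0 .
\]

\begin{prop}\cite{Ar16}\label{prop:Ar}
Let $k$ be $\fc$-admissible. The simple $\hc$-module of highest weight $\mu$ is a $V_{k_\fc}(\fc)$-module if and only if $\mu$ is $\fc$-principal and $\fc$-regular.
\end{prop}

A \emph{$\hc$-singular vector} is a nonzero $\hh$-weight vector killed by the positive root spaces of $\hc$. We call $L(\la)$ \emph{$\fc$-dominant} if the weights of all its $\hc$-singular vectors are $\fc$-regular.

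\begin{lem}\label{lem:local}
Let $k$ be $\fc$-admissible. Then $L(\la)$ is a $V_{k_\fc}(\fc)$-module if and only if $\la$ is $\fc$-principal and $L(\la)$ is $\fc$-dominant.
\end{lem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:Ar}, applied to the simple quotient of the $\hc$-module generated by a singular vector.

Conversely, let $v_\la$ be the highest weight vector. If $U(\hc)v_\la$ were not simple, it would contain a singular vector of weight $\mu\ne\la$. By \cite{KK79}, $\mu$ and $\la$ would be conjugate under the dot action of the Weyl group of $\Phi_\fc(\la)$. This is impossible, as both are $\fc$-regular. So $U(\hc)v_\la$ is simple, and it is a $V_{k_\fc}(\fc)$-module by Proposition~\ref{prop:Ar}. Thus $Y(a,x)v_\la=0$ for every $a$ in the maximal ideal of $V^{k_\fc}(\fc)$.

We conclude by a standard locality argument (cf.~\cite{DL93}). If $Y(a,x)w=0$ and $b(y)$ is a current of $\g$, then $(x-y)^NY(a,x)b(y)w=0$ for large $N$. The series $Y(a,x)b(y)w$ lies in $L(\la)((x))((y))$, where $x-y$ is invertible, so it vanishes. Hence the vectors killed by $Y(a,x)$ are stable under all currents, and they exhaust $L(\la)$.
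\end{proof}

\section{Odd reflections and dominance}\label{sec:odd}

\subsection{Alcoves}\label{sec:alc}

View a real root $\be=\ga+n\de$ as the affine function $x\mapsto\ga(x)+n$ on $\h_\R$, with zero set $H_\be$. An \emph{alcove} is a connected component of the complement of all $H_\be$. For an alcove $D$, let $P_D$ consist of the real roots positive on $D$ and the positive imaginary roots. The standard positive system is $P_{D_0}$ for an alcove $D_0$ with vertex $0$.

If $P_D$ has a simple system $\Pi_D$, then $D$ is a simplex with walls $H_\be$, $\be\in\Pi_D$. Crossing $H_\be$ transforms $\Pi_D$ by the odd reflection in $\be$ if $\be$ is isotropic, and by the ordinary reflection otherwise; see \cite{Se11,GK15}. By induction every $P_D$ has a simple system. Put
\[
\rho_D=\hr-\sum_{\be\in P_{D_0}\setminus P_D}(-1)^{|\be|}\be .
\]
Crossing $H_\be$, for $\be\in\Pi_D$, adds $\be$ to $\rho_D$ if $\be$ is isotropic and subtracts $\be$ otherwise. We have $(\rho_D,\be)=\frac12(\be,\be)$ for $\be\in\Pi_D$. For each even real root $\al$, one of $\al,\al/2$ is simple for some alcove. Therefore
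\begin{equation}\label{eq:half}
\pair\hr\al\in\tfrac12+\Z\ \text{ if $\al/2$ is a root},\qquad \pair\hr\al\in\Z\ \text{ otherwise}.
\end{equation}

Denote by $L_D(\xi)$ the simple module of highest weight $\xi-\rho_D$ with respect to $P_D$. Let $\rho_{\fc,D}$ be a Weyl vector of $\hc$ for the positive system cut out by $P_D$. A vector in $L_D(\xi)$ of weight $\mu$ which is $\hc$-singular for this system defines the function
\[
\al\longmapsto\pair{\mu+\rho_{\fc,D}}\al
\]
on the real roots of $\hc$. Let $\Xi_\fc(D,\xi)$ be the set of these functions.

\subsection{Crossing a wall}

\begin{lem}\label{lem:cross}
Let $D'$ be the alcove adjacent to $D$ across $H_\be$, where $\be\in\Pi_D$. Assume that $\be$ is isotropic, or that the even root $\al\in\{\be,2\be\}$ is not integral for $\la=\xi-\rho_D$. Put
\begin{equation}\label{eq:rule}
\xi'=\begin{cases}\xi+\be&\text{if $\be$ is isotropic and $(\xi,\be)=0$},\\ \xi&\text{otherwise.}\end{cases}
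\end{equation}
Then $\Xi_\fc(D,\xi)=\Xi_\fc(D',\xi')$ for every $\fc$. If $\be$ is isotropic, then $L_D(\xi)\cong L_{D'}(\xi')$.
\end{lem}

\begin{proof}
For isotropic $\be$ the isomorphism is the usual rule for odd reflections. The positive roots of $\hc$ do not change, so both claims follow.

Suppose $\be$ is not isotropic, and write $L=L_D(\xi)$. Let $e,f$ be root vectors for $\al,-\al$, and let $\fs=\hh+\C e+\C f$. Consider weight $\fs$-modules on which $e$ is locally nilpotent and for whose weights $\al$ is not integral. Each is a direct sum of simple Verma modules $M_\fs(\mu)$, and $f$ acts on it injectively. So
\[
TN=N[f^{-1}]/N
\]
is an exact functor on them. It sends $M_\fs(\mu)$ to the simple module of lowest weight $\mu+\al$. Since $\operatorname{ad}f$ is locally nilpotent, $T$ takes $\hg$-modules to $\hg$-modules, and likewise for $\hc+\hh$ if $f\in\hc$. Let $T'$ be the functor obtained by exchanging $e$ and $f$. Then $T'TN$ has the same character as $N$.

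Let $\fm$ be the sum of the root spaces for $-(P_D\cap P_{D'})$. The algebra $U(\fm)$ is a locally finite $\fs$-module under the adjoint action; let $S$ be its set of weights. We have $L=U(\fm)V$, where $V=\bigoplus_jL_{\la-j\be}$. As an $\fs$-module, $V$ is $M_\fs(\la)$ if $\be$ is even and $M_\fs(\la)\oplus M_\fs(\la-\be)$ if $\be$ is odd. Thus $L$ is a quotient of $U(\fm)\otimes V$, and the highest weights of its Verma summands lie in $\la+S$, or in $\la-\be+S$ if $\be$ is odd. It follows that the weights of $TL$ lie in $\la+\be+\N\be+S$, and that $\la+\be$ occurs. So $\la+\be$ is the highest weight of $TL$ with respect to $P_{D'}$.

The $\hg$-module $T'TL$ has the character of $L$, so it is simple. As $T'$ is exact and kills no nonzero module, $TL$ is simple. Since $\rho_{D'}=\rho_D-\be$, we obtain $TL\cong L_{D'}(\xi)$.

Now let $v\in L$ be $\hc$-singular of weight $\mu$. If $\al$ is a root of $\hc$, then it is simple for $\hc$. The weight computation above, applied to $U(\hc)v$, shows that $T(U(\hc)v)\subset TL$ has highest weight $\mu+\al$ with respect to $P_{D'}$. Moreover we may take $\rho_{\fc,D'}=\rho_{\fc,D}-\al$. If $\al$ is not a root of $\hc$, then $f$ commutes with $\fc[t^{\pm1}]$. For large $j$ the class of $f^{-j}v$ in $TL$ is nonzero and $\hc$-singular, and $\al$ is orthogonal to all roots of $\hc$.

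In both cases $\Xi_\fc(D,\xi)\subset\Xi_\fc(D',\xi)$. The opposite inclusion follows by symmetry.
\end{proof}

\subsection{A test for dominance}\label{sec:test}

Remove from $\h_\R$ the hyperplanes of the even roots integral for $\la$, and let $C(\la)$ be the component containing $D_0$. It is convex, so any two of its alcoves are joined by a gallery of adjacent alcoves inside it. Along a gallery $D_0,D_1,\dots,D_l$ in $C(\la)$, define
\[
\xi_0=\la+\hr,\ \xi_1,\ \dots,\ \xi_l
\]
by the rule \eqref{eq:rule}. Since $\xi_j-\rho_{D_j}\in\la+\hQ$, Lemma~\ref{lem:cross} applies at each step.

Let $\la$ be $\fc$-principal and $\al$ a simple root of $\Phi_\fc(\la)$. Then $H_\al$ supports a facet of $C(\la)$. We can therefore choose the gallery so that $H_\al$ is a wall of $D_l$; we then say that it \emph{leads to} $\al$.

\begin{prop}\label{prop:test}
For a gallery in $C(\la)$ leading to $\al$, the following are equivalent:
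\begin{enumerate}
\item $\eta(\al)>0$ for all $\eta\in\Xi_\fc(D_0,\xi_0)$;
\item $\pair{\xi_l}\al>0$;
\item a root vector $f$ for $-\al$ acts locally nilpotently on $L_{D_l}(\xi_l)$.
\end{enumerate}
In particular (2) does not depend on the gallery, and $L(\la)$ is $\fc$-dominant if and only if (2) holds for all simple roots $\al$ of $\Phi_\fc(\la)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cross} we may replace $(D_0,\xi_0)$ by $(D_l,\xi_l)$ in (1). One of $\al,\al/2$ belongs to $\Pi_{D_l}$, so $\pair{\rho_{D_l}}\al\in\{1,\frac12\}$. Also $\pair{\rho_{\fc,D_l}}\al=1$. Put $\la'=\xi_l-\rho_{D_l}$. As $\pair{\la'}\al$ is an integer, (2) says that $\pair{\la'}\al\in\N$.

The highest weight vector is $\hc$-singular, so (1) implies (2). It generates a simple module over the subalgebra $\sll_2$ or $\osp(1|2)$ attached to $H_\al$, which is finite dimensional under (2). Since $\operatorname{ad}f$ is locally nilpotent, (3) follows. Finally (3) forces $\pair\mu\al\ge0$ for the weight $\mu$ of every $\hc$-singular vector, which gives (1).
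\end{proof}

\section{Representations at principal admissible levels}\label{sec:adm}

\subsection{Highest weight computations}

\begin{lem}\label{lem:top}
Fix an adapted positive system. Assume that $R(\la)=R_0$ and that the roots in $\Phi_\fa$ are integral for $\la$. Let $E$ be the $\g$-module generated by the highest weight vector of $L(\la)$. Then $\la$ is $\fa$-principal, and $L(\la)$ is $\fa$-dominant if and only if $E$ is locally finite over $\fa$ and $(\la,\theta)\le k_0$.

In that case $(\omega,\theta')\le k_0$ for every weight $\omega$ of $E$ and every long root $\theta'$ of $\fa$, and $E$ is trivial if $k_0=0$.
\end{lem}

\begin{proof}
We have $uk\in\Z$, and $2/(\ga,\ga)\in\Z$ for $\ga\in\Phi_\fa$. Hence $\Phi_\fa(\la)$ consists of all roots of $\widehat\fa$ in $R_0$. Its simple roots are those of $\fa$ together with $u\de-\theta$.

A simple root $\al$ of $\fa$ is reached through alcoves with vertex $0$ lying in the dominant chamber of $\g_{\bar0}$. Only isotropic walls are crossed, so the module does not change. By Proposition~\ref{prop:test}(3), the conditions at these roots say that $E$ is locally finite over $\fa$.

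For $\al=u\de-\theta$, choose a generic $x\in D_0$ and follow the ray through $x$, away from $0$, until $\theta$ takes the value $u$. Since $\theta$ is the highest root, every wall crossed belongs to a root $n\de-\ga$ with $0<n<u$. Such a root is not in $R(\la)$. So the gallery stays in $C(\la)$, and \eqref{eq:rule} never changes the weight. By \eqref{eq:h}, the condition at $\al$ reads
\[
0<(\la+\hr,u\de-\theta)=u\ka-(\la,\theta)-(h^\vee-1)=k_0+1-(\la,\theta).
\]
This proves the criterion.

If it holds, then $(\omega,\theta)\le(\la,\theta)\le k_0$ by Lemma~\ref{lem:roots}(3), and the weights of $E$ are stable under the Weyl group of $\fa$. If $k_0=0$, they are orthogonal to all long roots, so $\fa$ acts trivially on $E$. Then so does $\g$, being simple.
\end{proof}

\subsection{The maximal ideal}

\begin{thm}\label{thm:ideal}
Let $k$ be principal admissible. The maximal ideal of $V^k(\g)$ is generated by the maximal ideal of $V^k(\fa)$. Hence a $V^k(\g)$-module is a $V_k(\g)$-module if and only if it is a $V_k(\fa)$-module.
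\end{thm}

\begin{proof}
Let $V$ be the quotient of $V^k(\g)$ by the ideal generated by the maximal ideal of $V^k(\fa)$. Lemmas~\ref{lem:top} and \ref{lem:local} show that $V_k(\g)=L(k\La_0)$ is a $V_k(\fa)$-module. So $V$ maps onto $V_k(\g)$.

Suppose that the kernel is nonzero. Let $N\ge1$ be its lowest degree, and let $E$ be a simple $\g$-submodule of its component of degree $N$. Then $E$ is finite dimensional and is killed by $t\g[t]$.

Take \emph{any} positive system of $\g$, and let $\nu\in Q$ be the highest weight of $E$. Then $L(k\La_0+\nu-N\de)$ is a subquotient of $V$, and so of $M(k\La_0)$. Proposition~\ref{prop:KK} yields
\begin{equation}\label{eq:cas}
(\nu,\nu)+2(\nu,\rho)=2\ka N .
\end{equation}
It also yields $N\de-\nu=\sum_jm_j(n_j\de-\ga_j)$, where the $n_j\de-\ga_j$ are positive real roots and $n_j\in u\N$.

Let $x\in\h_\R$ be nonnegative on the positive roots of $\g$. The terms with $n_j=0$ have $(\ga_j,x)\le0$, and the $m_j$ in the other terms add up to at most $N/u$. Every weight $\omega$ of $E$ satisfies $(\omega,x)\le(\nu,x)$. Therefore
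\begin{equation}\label{eq:hull}
(\omega,x)\le\frac Nu\,\max_{\ga\in\Phi}\,(\ga,x).
\end{equation}
As the positive system was arbitrary, \eqref{eq:hull} holds for \emph{all} $x\in\h_\R$.

Next take an adapted positive system. The module $L(k\La_0+\nu-N\de)$ is a $V_k(\fa)$-module, being a subquotient of $V$. By Lemmas~\ref{lem:local} and \ref{lem:top},
\begin{equation}\label{eq:bound}
(\omega,\theta')\le k_0\qquad\text{for all weights $\omega$ of $E$ and all long roots $\theta'$ of $\fa$}.
\end{equation}
If $k_0=0$, then $E$ is trivial, which contradicts \eqref{eq:cas}. So $k_0>0$.

Finally take a positive system as in Lemma~\ref{lem:roots}(4), and let $\nu$ be the highest weight of $E$ for this system. Write $\bar\nu$ for its projection to $\R\Phi_\fa$. Using in turn Lemma~\ref{lem:roots}(1), \eqref{eq:hull}, Lemma~\ref{lem:roots}(2) and \eqref{eq:bound}, we get
\[
(\nu,\nu)\le(\nu,\bar\nu)\le\frac Nu\max_{\ga\in\Phi}(\ga,\bar\nu)\le\frac Nu\max_{\theta'}(\theta',\nu)\le\frac Nu\,k_0 .
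\]
By \eqref{eq:hull} with $x=\rho$, we also have $(\nu,\rho)\le Nh^\vee/u$. Now \eqref{eq:cas} gives
\[
2(k_0+h^\vee)=2u\ka\le k_0+2h^\vee,
\]
contrary to $k_0>0$. Hence $V=V_k(\g)$.
\end{proof}

\subsection{Simple modules of $V_k(\g)$}

Theorem~\ref{thm:ideal}, Lemma~\ref{lem:local} and Proposition~\ref{prop:test} together give the classification, for any positive system of $\g$.

\begin{thm}\label{thm:main}
Let $k$ be principal admissible with denominator $u$, and let $\la$ have level $k$. Then $L(\la)$ is a $V_k(\g)$-module if and only if both of the following conditions hold.
\begin{enumerate}
\item For some coweight $z$ of $\fa$, we have $\Phi_\fa(\la)=\{\ga+n\de\mid\ga\in\Phi_\fa,\ n+\ga(z)\in u\Z\}$.
\item For each simple root $\al$ of $\Phi_\fa(\la)$, we have $\pair{\xi_\al}\al>0$. Here $\xi_\al$ is obtained from $\xi=\la+\hr$ by following any gallery in $C(\la)$ leading to $\al$, and replacing $\xi$ by $\xi+\be$ whenever the wall of an isotropic simple root $\be$ with $(\xi,\be)=0$ is crossed.
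\end{enumerate}
\end{thm}

\begin{rem}\label{rem:sl21}
Let $\g=\sll(2|1)$ and $\ka=p/u$, with $p\geq1$. Take isotropic simple roots $\be_1,\be_2$, so that $\rho=0$ and $\theta=\be_1+\be_2$. Put $a=(\la,\be_1)$ and $b=(\la,\be_2)$.

Condition (1) says that $j=a+b+s\ka$ is an integer for some $0\le s<u$. The simple integral roots are $\theta+s\de$ and $(u-s)\de-\theta$, on which $\la+\hr$ takes the values $j$ and $p-j$. Move in $\h_\R$ with $\be_2$ fixed. On the way to the first root we cross $\be_1+n\de$ for $0\le n\le s$, and on the way to the second we cross $n\de-\be_1$ for $0<n<u-s$. In each case the weight changes at most once, and this raises the value by $1$. So the $V_k(\g)$-modules $L(\la)$ are given by
\begin{enumerate}
\item[(i)] $a+b=j-s\ka$, with $1\le j\le p-1$ and $0\le s\le u-1$;
\item[(ii)] $(a,b)=(-n\ka,-n'\ka)$, with $n,n'\ge0$ and $n+n'\le u-1$;
\item[(iii)] $(a,b)=(n\ka,n'\ka)$, with $n,n'\ge1$ and $n+n'\le u$.
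\end{enumerate}
The one-parameter families (i) disappear exactly at the boundary level $p=1$, where $u^2$ modules remain.
\end{rem}

\section{Representations at boundary levels}\label{sec:bdry}

In this section $k_0=0$, that is, $u\ka=h^\vee>0$. Then $u$ is odd unless $\g=\sll(m|n)$. Indeed, in the other cases either $r$ is even, or $h^\vee$ is even and $uk=(1-u)h^\vee$ is prime to $u$.

\subsection{Weyl vectors of $R_z$}

Let $z\in Q^*$. The isometry $\ga+n\de\mapsto\ga+(un-\ga(z))\de$ identifies the real roots of $\hg$ with $R_z$, and alcoves correspond under $x\mapsto ux+z$. So \S\ref{sec:alc} applies to $R_z$. In particular $R_z\cap P_D$ has a simple system for every alcove $D$.

We call $\xi$ a \emph{Weyl vector of $R_z$ at $D$} if $(\xi,\be)=\frac12(\be,\be)$ for all $\be$ in this simple system. Such a $\xi$ is unique modulo $\C\de$ and has level $h^\vee/u=\ka$. Define $\la_z$, modulo $\C\de$, by requiring $\la_z+\hr$ to be a Weyl vector of $R_z$ at $D_0$. By \eqref{eq:h}, the weight attached to $z=0$ is $k\La_0$.

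\begin{lem}\label{lem:weyl}
Suppose that $R(\la)=R_z$ and that all even roots in $R_z$ are integral for $\la$. Along a gallery in $C(\la)$, the weight $\xi_0$ is a Weyl vector of $R_z$ at $D_0$ if and only if $\xi_l$ is one at $D_l$.
\end{lem}

\begin{proof}
Crossing a wall which does not belong to a root of $R_z$ changes neither the simple system of $R_z$ nor the weight. A wall of $R_z$ inside $C(\la)$ belongs to an isotropic root $\be$, which is simple in $R_z$ when we cross it. A Weyl vector $\xi$ is orthogonal to $\be$, and $\xi+\be$ is a Weyl vector for the reflected system. This agrees with \eqref{eq:rule}, and the steps are reversible.
\end{proof}

\begin{prop}\label{prop:exist}
For each $z\in Q^*$ we have $R(\la_z)=R_z$, and $L(\la_z)$ is a $V_k(\g)$-module. Moreover, for every simple ideal $\fc$ of $\g_{\bar0}$, the level $k$ is $\fc$-admissible and $V_k(\g)$ is a $V_{k_\fc}(\fc)$-module.
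\end{prop}

\begin{proof}
The weight $\la_z+\hr$ takes values in $\frac1r\Z$ on $R_z$, so $R(\la_z)=R_z$.

Let $\al\in R_z$ be even. If $\al/2$ is a root, then $u$ is odd, and so $\al/2\in R_z$. Applying \eqref{eq:half} to $R_z$ and to $\hg$, we find that $\pair{\la_z+\hr}\al$ and $\pair\hr\al$ agree modulo $\Z$. Thus the integral even roots are exactly the even roots in $R_z$, and $\la_z$ is $\fc$-principal for every $\fc$.

At the end of a gallery leading to a simple root $\al$ of $\Phi_\fc(\la_z)$, one of $\al,\al/2$ is simple in $R_z$. Lemma~\ref{lem:weyl} gives $\pair{\xi_l}\al\in\{1,\frac12\}$. By Proposition~\ref{prop:test}, $L(\la_z)$ is $\fc$-dominant.

For $\fc=\fa$ we conclude by Theorem~\ref{thm:main}. For $z=0$ and any $\fc$, the vacuum vector shows that $k\La_0$ is $\fc$-regular. So $k$ is $\fc$-admissible, and Lemma~\ref{lem:local} applies to $L(k\La_0)$.
\end{proof}

\subsection{Constraints on highest weights}

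\begin{prop}\label{prop:only}
If $L(\la)$ is a $V_k(\g)$-module, then $\la\in\la_z+\C\de$ for some $z\in Q^*$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:exist} and Lemma~\ref{lem:local}, $\la$ is $\fc$-principal for every $\fc$. We first show that
\begin{equation}\label{eq:rat}
u(\la,\ga)\in A\qquad\text{for all }\ga\in Q .
\end{equation}
This holds for each even root $\ga$, since some $\ga+n\de$ is integral. If $\g_{\bar0}$ is semisimple, then $2Q$ lies in the even root lattice and $u$ is odd, so \eqref{eq:rat} follows.

Otherwise $\g$ is $\sll(m|n)$ or $\osp(2|2n)$. All odd roots are isotropic, and any one of them generates $Q$ together with the even roots. So it suffices to find an isotropic root in $R(\la)$. If there were none, \eqref{eq:rule} would never change the weight. By Theorem~\ref{thm:main} and \eqref{eq:half}, we would have $\pair{\la+\hr}\al\ge1$ for all simple roots $\al$ of $\Phi_\fa(\la)$. Their coroots, weighted by the comarks of $\widehat\fa$, add up to $uK$. This would give $h^\vee=u\ka\ge h^\vee_\fa$, which is false. Thus \eqref{eq:rat} holds.

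Since $uk$ is a unit in $A/uA=\Z/u\Z$, we can choose $z\in Q^*$ with $uk\,\ga(z)\equiv u(\la,\ga)$ modulo $uA$ for all $\ga\in Q$. Then $R(\la)=R_z$. As $\la$ is $\fc$-principal for every $\fc$, all even roots in $R_z$ are integral for $\la$.

The reflections in these roots generate a group which is transitive on their chambers and preserves $z+uQ^*$. So we may assume that $z$ lies in the closure of $C(\la)$. Near $z$, the region $C(\la)$ is a translate of a Weyl chamber of $\g_{\bar0}$. By Lemma~\ref{lem:roots}(3) it contains an alcove $D$ such that $D-z$ is the standard alcove of an adapted positive system.

Choose a gallery in $C(\la)$ from $D_0$ to $D_l=D$. By Lemma~\ref{lem:cross}, every $\eta\in\Xi_\fa(D,\xi_l)$ is positive on the positive roots of $\Phi_\fa(\la)$. Now twist $L_D(\xi_l)$ by the spectral flow automorphism of $\hg$ which carries the root $\ga+n\de$ to $\ga+(n+\ga(z))\de$. It carries $D$ to $D-z$ and $R_z$ to $R_0$. The result is an $\fa$-dominant module $L(\la')$ which satisfies the hypotheses of Lemma~\ref{lem:top}. Since $k_0=0$, that lemma gives $\la'\in k\La_0+\C\de$.

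Hence $\xi_l$ is a Weyl vector of $R_z$ at $D$. By Lemma~\ref{lem:weyl}, $\la+\hr$ is one at $D_0$.
\end{proof}

\subsection{Rationality in the category $\OO$}

Here $\OO$ consists of the $\hh$-semisimple $\hg$-modules with finite-dimensional weight spaces whose weights are bounded above by finitely many weights. Shifting a highest weight by a multiple of $\de$ does not change the $V^k(\g)$-module.

\begin{thm}\label{thm:bdry}
Let $k=-h^\vee+h^\vee/u$ be a boundary level. Up to parity and shifts by $\C\de$, the simple $V_k(\g)$-modules in $\OO$ are the $u^{\operatorname{rank}\g}$ pairwise non-isomorphic modules
\[
L(\la_z),\qquad z\in Q^*/uQ^* .
\]
Every $V_k(\g)$-module in $\OO$ is completely reducible.
\end{thm}

\begin{proof}
The list is given by Propositions~\ref{prop:exist} and \ref{prop:only}. Its members are distinct because $R(\la_z)=R_z$ determines $z$ modulo $uQ^*$.

Let $M\neq0$ be a $V_k(\g)$-module in $\OO$. After passing to a direct summand, we may assume that its weights lie in one coset of $\hQ$ and that the Casimir operator has a single generalized eigenvalue on $M$. If $L(\la)$ and $L(\mu)$ are subquotients, then $R(\la)=R(\mu)$, so $\la-\mu\in\C\de$. As $\la+\hr$ and $\mu+\hr$ have the same norm and $\ka\ne0$, we get $\la=\mu$.

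Thus all simple subquotients of $M$ have the same highest weight $\la$. It follows that $M_\la$ consists of singular vectors, that it generates $M$, and that each of its nonzero homogeneous vectors generates a simple submodule. Hence $M$ is a direct sum of simple modules.
\end{proof}

\begin{rem}
Theorem~\ref{thm:bdry} is the direct super analogue of the Adamovi\'c--Milas conjecture. By Remark~\ref{rem:sl21}, the finiteness assertion fails for $\sll(2|1)$ at every other principal admissible level.
\end{rem}

\end{document}
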